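# Quantizing nonsingular Poisson brackets by a weight decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Donin's theorem that locally free nonsingular Poisson brackets, in particular those of symplectic manifolds, can be quantized. We define an algebra $B$ by explicit commutation relations and split it into the generalized eigenspaces $B_j$ of one inner derivation. The quantization is $B_0/B_1B_{-1}$. No flat connection is constructed and no nonlinear equation is solved.

## 1. Introduction

### The theorem

Let $k$ be a field of characteristic zero. Let $\mathcal A$ be a sheaf of commutative unital $k$-algebras on a topological space $M$, with a Poisson bracket. Put $H_a=\{a,\cdot\}$, and let $\mathcal E$ be the $\mathcal A$-module of derivations generated by the $H_a$. It is closed under commutators, since $[H_a,H_b]=H_{\{a,b\}}$.

For $X=\sum f_iH_{a_i}$ and $Y=\sum g_jH_{b_j}$, put
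$$\omega(X,Y)=\sum g_jX(b_j)=-\sum f_iY(a_i).$$
The two expressions show that $\omega$ is a well-defined alternating $\mathcal A$-bilinear form. It satisfies
$$\omega(X,H_a)=X(a),\qquad \sum_{\rm cyclic}\big(X\omega(Y,Z)-\omega([X,Y],Z)\big)=0. \tag{1}$$
Indeed, the cyclic sum is $\mathcal A$-trilinear, and it vanishes on $H_a,H_b,H_c$ by the Jacobi identity.

Following Donin [D], call the bracket *locally free and nonsingular* if $\mathcal E$ is locally free of finite rank and $\omega$ identifies $\mathcal E$ with $\mathcal E^*$. A *connection* is a $k$-bilinear operation $\nabla_XY$ on $\mathcal E$ that is $\mathcal A$-linear in $X$ and satisfies $\nabla_X(aY)=X(a)Y+a\nabla_XY$.

**Theorem.** *Let the bracket be locally free and nonsingular.*

**(a)** *If $\mathcal E$ has a connection, there are $k$-bilinear sheaf maps $C_r:\mathcal A\times\mathcal A\to\mathcal A$ such that*
$$a*b=ab+\hbar\{a,b\}+\sum_{r\ge2}\hbar^rC_r(a,b)$$
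*defines an associative product on $\mathcal A[[\hbar]]$. If $H_c=0$, then $c*a=a*c=ca$. In particular, $1$ is the unit.*

**(b)** *If $H^1(M,S^3\mathcal E^*)=0$, then $\mathcal E$ has a connection.*

This contains Donin's main result [D, Proposition 8.2]. His hypotheses include $H^1(M,\mathcal T)=0$ for the module $\mathcal T\subset\mathfrak{sp}(\mathcal E)\otimes\mathcal E^*$ defined before his Proposition 5.2. Through $\omega$, this is a submodule of $(\mathcal E^*)^{\otimes3}$ containing the symmetric forms. Symmetrization makes $S^3\mathcal E^*$ a direct summand of $\mathcal T$, so his hypothesis implies that of (b).

### Previous proofs

For symplectic manifolds, existence is due to De Wilde and Lecomte [DL]. Other proofs were given by Omori, Maeda and Yoshioka [OMY] and by Fedosov [Fe]. Fedosov's is the simplest proof I know that extends to the present generality. It is the method of Donin, of Farkas [Fa] for affine algebras, of Nest and Tsygan [NT] for Lie algebroids, and of Vaisman [V] for ringed spaces with a connection.

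Other routes need larger theories. They use Harish-Chandra torsors [BK], formality [Ko], or the microlocal calculus of Toeplitz operators [Gu, Me], which was extended to symplectic Lie algebroids in 2026 [CLM].

### What is new

The contribution is the proof. Fedosov's method starts from a Weyl algebra, a connection and the Bianchi identity, and then takes four steps:

1. Build the complex of Weyl-valued differential forms and its Koszul homotopy.
2. Solve a nonlinear recursion for a correction to the connection.
3. Prove that the corrected connection is flat.
4. Solve a second recursion for its flat sections.

We start from the same data and omit all four steps. In their place we use a skew polynomial ring and the generalized eigenspaces of one linear operator. All orders in $\hbar$ are handled by one observation: *the commutator of two elements of weight $-1$ has weight $-2$.* The only trace of the Koszul complex is the fact that the linear relations among the variables of a polynomial ring are the obvious ones. Part (a) needs no condition on torsion. No result of deformation theory and no lemma of [D] is used.

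Several ingredients are borrowed.

- A Poisson-bracket version of the relations (6) appears in Grigoriev and Lyakhovich [GL], who go on to recover Fedosov's recursion.
- The element $N$ in §3 is an algebraic, twisted form of Habermann's symplectic Dirac operator [Ha].
- The quotient $B_0/B_1B_{-1}$ is a Cartan subquotient. In representation theory it is used to pass from a given quantization to one of a fixed locus [Lo, §5].
- Obtaining a star product by compressing to a ground state is the idea of the Toeplitz proofs [Gu, Me].

To my knowledge, these have not previously been combined into an existence proof.

## 2. From deformations of a Weyl algebra to deformations of its centre

Let $A$ be a commutative $k$-algebra. Let $D$ be the standard Weyl algebra over $A$, with generators $z_1,\dots,z_m,d_1,\dots,d_m$ and relations
$$[z_i,z_j]=[d_i,d_j]=0,\qquad [d_i,z_j]=\delta_{ij}.$$
The monomials $z^\alpha d^\beta$ form an $A$-basis. Let $D_j$ be the span of those of *weight* $|\alpha|-|\beta|=j$.

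Suppose we are given:

- a $t$-adically complete $k[[t]]$-algebra $B$ without $t$-torsion, with $B/tB=D$ and a subalgebra $A[[t]]$ lifting $A$;
- a $k[[t]]$-linear derivation $\theta$ of $B$ that induces multiplication by $j$ on $D_j$ for every $j$.

A bar denotes reduction modulo $t$.

For any $b\in B$, some product of operators $\theta-j$ with $j\in\mathbb Z$ sends $b$ into $tB$. Dividing by $t$ and repeating, we find such a product that sends $b$ into $t^nB$. Hence $B/t^nB$ is the direct sum of the generalized eigenspaces of $\theta$ for integer eigenvalues.

The projections onto these eigenspaces are compatible as $n$ varies. They therefore define $k[[t]]$-linear projections $\Pi_j:B\to B$, and $b=\sum_j\Pi_jb$ converges $t$-adically. Each $B_j=\Pi_jB$ is a direct summand of $B$, so it is complete and
$$B_j\cap tB=tB_j,\qquad B_j/tB_j=D_j.$$
The identity
$$(\theta-i-j)^n(bc)=\sum_r\binom nr\big((\theta-i)^rb\big)\big((\theta-j)^{n-r}c\big)$$
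shows that $B_iB_j\subset B_{i+j}$. Thus $B_0$ is an algebra and $\Pi_0$ is a map of $B_0$-bimodules. The span of products
$$I=B_1B_{-1}$$
is a two-sided ideal of $B_0$.

**Lemma 1.** *The map $A[[t]]\to B_0/I$ induced by $\Pi_0$ is bijective.*

*Proof.* Lift each $d_i$ to $\ell_i\in B_{-1}$. Every monomial of weight $\le0$, other than $1$, ends in some $d_i$. So the equalities
$$B_0=\Pi_0\big(A[[t]]\big)+\sum_iB_1\ell_i,\qquad B_j=\sum_iB_{j+1}\ell_i\quad(j<0)$$
hold modulo $t$. By completeness they hold exactly. The first gives surjectivity. The second, for $j=-1$ and $j=-2$, gives
$$I=\sum_iB_1\ell_i,\qquad B_2B_{-2}\subset I. \tag{2}$$

We claim that $I\cap tB=tI$. Let $x=\sum b_i\ell_i\in tB$, with $b_i\in B_1$. Then $\sum\bar b_id_i=0$. In the basis $z^\alpha d^\beta$, this is a linear relation among the variables $d_i$ of a commutative polynomial ring. It is therefore a combination of the relations $d_jd_i-d_id_j=0$. (Set $d_1=\dots=d_{m-1}=0$ to see that $\bar b_m\in\sum_{j<m}Dd_j$. Subtract such relations to remove $\bar b_m$, and induct.)

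Taking weight components and lifting, we obtain $c_{ij}=-c_{ji}\in B_2$ with $b_i\in\sum_jc_{ij}\ell_j+tB_1$. Hence
$$x\in\sum_{i<j}c_{ij}[\ell_j,\ell_i]+tI.$$
But $[\ell_j,\ell_i]\in B_{-2}\cap tB=tB_{-2}$. So $x\in tI$ by (2), which proves the claim.

Suppose that $\Pi_0a\in I$ for some nonzero $a\in A[[t]]$. By the claim we may divide by $t$ until $\bar a\neq0$. Then $\bar a\in A\cap\sum_iD_1d_i=0$, a contradiction. ∎

By Lemma 1, the rule
$$\Pi_0(a*b)\equiv(\Pi_0a)(\Pi_0b)\pmod I \tag{3}$$
defines an associative $k[[t]]$-bilinear product on $A[[t]]$.

This product is *natural*. A homomorphism between two such algebras that preserves the $t$-adic filtrations and intertwines the derivations commutes with every $\Pi_j$. If it also respects the subalgebras $A[[t]]$, it therefore respects $*$.

## 3. The algebra attached to a Poisson bracket

Let $\nabla$ be a connection on $\mathcal E$. Define a second connection $\nabla'$ by
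$$X\omega(Y,Z)=\omega(\nabla_XY,Z)+\omega(Y,\nabla'_XZ).$$
Replacing $\nabla$ by $\frac12(\nabla+\nabla')$, we may assume that $\nabla$ preserves $\omega$.

We first work in a *chart*: $A$ and $E$ denote the sections of $\mathcal A$ and $\mathcal E$ over an open set on which $\mathcal E$ has a basis of the form $e^i=H_{x_i}$, $1\le i\le m$. Define the dual basis $e_i$ by $\omega(e_i,e^j)=\delta_{ij}$, so that
$$X=\sum_i\omega(X,e^i)\,e_i=\sum_i\omega(e_i,X)\,e^i. \tag{4}$$
By (1), $e_i(x_j)=\delta_{ij}$. Thus $\omega([e_i,e_j],e^s)=[e_i,e_j](x_s)=0$, and the $e_i$ commute. The tensor $\sum e^i\otimes e_i$ is the inverse of $\omega$, so it is independent of the basis and is preserved by $\nabla$. Subscripts $i,j,s$ will stand for the arguments $e_i,e_j,e_s$.

### Curvature

Let $W$ be the $A$-algebra generated by symbols $y_X$, $A$-linear in $X\in E$, with $A$ central and
$$[y_X,y_Y]=\omega(X,Y).$$
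Since $\nabla$ preserves $\omega$, the rules $a\mapsto X(a)$ and $y_Y\mapsto y_{\nabla_XY}$ define a derivation $\nabla_X$ of $W$.

For $\xi\in\operatorname{End}_AE$, put $q(\xi)=\frac12\sum_i y_{\xi e^i}\,y_{e_i}$. Because $\nabla$ preserves $\sum e^i\otimes e_i$, we have $\nabla_Xq(\xi)=q([\nabla_X,\xi])$. If $\omega(\xi Y,Z)$ is symmetric in $Y,Z$, then (4) gives $[q(\xi),y_Z]=y_{\xi Z}$.

The curvature $K(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}\in\operatorname{End}_AE$ has this symmetry, since $\nabla$ preserves $\omega$. Put $R(X,Y)=q(K(X,Y))$. Then, for $w\in W$,
$$[\nabla_i,\nabla_j]w=[R_{ij},w],\qquad \nabla_iR_{js}+\nabla_jR_{si}+\nabla_sR_{ij}=0. \tag{5}$$
In the first identity, both sides are derivations of $W$ that agree on generators. The second is $q$ applied to the Jacobi identity for the operators $\nabla_i,\nabla_j,\nabla_s$ on $E$.

### The algebra

Put $\Omega=t^2R-\omega$. Let $P$ be the $k[t]$-algebra generated by $W$ and symbols $p_X$, additive in $X\in E$, with relations
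$$p_{aX}=a\,p_X,\qquad [p_X,w]=t\nabla_Xw,\qquad [p_X,p_Y]=t\,p_{[X,Y]}+\Omega(X,Y). \tag{6}$$

**Lemma 2.** *$P$ is a free left $W[t]$-module on the monomials $p_1^{\alpha_1}\cdots p_m^{\alpha_m}$.*

*Proof.* The first relation expresses every $p_X$ through the $p_i$. By the Leibniz rule, the other two reduce to
$$[p_i,w]=t\nabla_iw,\qquad [p_i,p_j]=\Omega_{ij}.$$
Let $P_s$ be the algebra generated by $W[t]$ and $p_1,\dots,p_s$, with these relations for $i,j\le s$. Thus $P_0=W[t]$ and $P_m=P$.

The rules $\delta w=t\nabla_sw$ and $\delta p_i=\Omega_{si}$ define a $k[t]$-linear derivation of $P_{s-1}$. Indeed, (5) and (1) give
$$\delta\big([p_i,w]-t\nabla_iw\big)=t^2\big([R_{si},w]-[\nabla_s,\nabla_i]w\big)=0,$$
$$\delta\big([p_i,p_j]-\Omega_{ij}\big)=-t\big(\nabla_i\Omega_{js}+\nabla_j\Omega_{si}+\nabla_s\Omega_{ij}\big)=0.$$
So $P_s$ is the skew polynomial ring $P_{s-1}[p_s;\delta]$, which is free over $P_{s-1}$ on the powers of $p_s$. ∎

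Let $B$ be the $t$-adic completion of $P$. By Lemma 2 it has no $t$-torsion. Setting $t=0$ in (6) presents $B/tB$ as the algebra with $A$ central and
$$[y_X,y_Y]=\omega(X,Y),\qquad [p_X,p_Y]=-\omega(X,Y),\qquad [p_X,y_Y]=0.$$
In terms of $u_X=\frac12(y_X-p_X)$ and $v_X=\frac12(y_X+p_X)$, these relations read
$$[u_X,u_Y]=[v_X,v_Y]=0,\qquad [v_X,u_Y]=\tfrac12\omega(X,Y). \tag{7}$$
Hence $B/tB=D$, with $z_i=2u_{e^i}$ and $d_i=v_{e_i}$. The map $A[[t]]\to B$ is injective, because it is injective modulo $t$ and $B$ has no $t$-torsion.

### The derivation

Put
$$N=\sum_i y_{e^i}\,p_{e_i},\qquad \theta=[N,\cdot\,].$$
Since $y_Xp_Y$ is $A$-bilinear in $(X,Y)$, the element $N$ does not depend on the basis. By (1), (4) and (6),
$$\theta a=t\,y_{H_a}\quad(a\in A),\qquad \theta y_X\equiv-p_X,\quad \theta p_X\equiv-y_X\pmod t. \tag{8}$$
Modulo $t$, therefore, $\theta$ kills $A$, fixes $u_X$ and negates $v_X$. So $(B,\theta)$ satisfies the assumptions of §2, and (3) defines an associative product on $A[[t]]$.

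## 4. Proof of the theorem

**The leading terms.** Let $a,b\in A$, and abbreviate $u_{H_a},v_{H_a}$ to $u_a,v_a$. By (8), $\theta a=t(u_a+v_a)$. So, modulo $t^2$, the three terms of
$$a=(a-tu_a+tv_a)+tu_a-tv_a$$
lie in the eigenspaces of $\theta$ for $0$, $1$ and $-1$. Hence $a=\Pi_0a+ta'$, where $\Pi_0a'=0$ and $a'\equiv u_a-v_a\pmod t$. Write $b=\Pi_0b+tb'$ in the same way. Since $\Pi_0$ is a map of $B_0$-bimodules,
$$\Pi_0(ab)=(\Pi_0a)(\Pi_0b)+t^2\,\Pi_0(a'b').$$
By (7), modulo $t$ we have
$$\Pi_0(a'b')\equiv-u_av_b-v_au_b\equiv-u_av_b-u_bv_a-\tfrac12\{a,b\}.$$
The terms $u_av_b$ and $u_bv_a$ lie in the reduction of $I$. Therefore
$$a*b=ab+\tfrac{t^2}{2}\{a,b\}+O(t^3).$$

**Only even powers occur.** Changing the signs of $t$, of all $y_X$ and of all $p_X$ preserves the relations and fixes $A$ and $N$. By naturality, $a*b$ is even in $t$. So $A[[t^2]]$ is closed under $*$, and setting $\hbar=t^2/2$ gives the required form.

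**Central elements.** If $H_c=0$, then $X(c)=0$ for all $X$ by (1). So $c$ is central in $B$ and lies in $B_0$. Then (3) gives $c*a=a*c=ca$.

**Gluing.** Neither $B$ nor $N$ depends on the choice of the $x_i$. By naturality, the products commute with restriction from one chart to a smaller one.

Every point has a neighbourhood $V$ on which $\mathcal E$ is free and $\mathcal E(V)$ is generated by finitely many $H_x$ with $x\in\mathcal A(V)$. Express these generators in a basis. The maximal minors $g$ of the resulting matrix generate the unit ideal of $\mathcal A(V)$. If the stalks of $\mathcal A$ are local rings, some minor is invertible near each point. Then charts cover $M$, and the products glue.

For arbitrary $\mathcal A$, use the rings $\mathcal A(V)[g^{-1}]$ as charts. The bracket and the connection extend to them by the quotient rule, and the construction applies unchanged. By naturality, the coefficients of $a*b$ agree in the rings $\mathcal A(V)[(gg')^{-1}]$. They therefore come from unique elements of $\mathcal A(V)$. The same comparison shows that these elements are independent of the chosen generators and commute with restriction. All the required identities hold because they hold in each chart. This proves (a).

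**Existence of a connection.** This argument is standard. Locally, choose the connection that makes a basis of $\mathcal E$ parallel. Subtract half its torsion to get a torsion-free connection $\nabla^0$. The form $n(X,Y,Z)=(\nabla^0_X\omega)(Y,Z)$ is skew in $Y,Z$, and its cyclic sum is zero by (1). Define $\nabla$ by
$$\omega(\nabla_XY,Z)=\omega(\nabla^0_XY,Z)+\tfrac13\big(n(X,Y,Z)+n(Y,X,Z)\big).$$
The correction is symmetric in $X,Y$, so $\nabla$ is torsion-free. Also $(\nabla_X\omega)(Y,Z)=\frac13\sum_{\rm cyclic}n(X,Y,Z)=0$.

Adding a trilinear form to $\omega(\nabla_XY,Z)$ preserves these two properties exactly when the form is totally symmetric. So the torsion-free connections preserving $\omega$ form a torsor under $S^3\mathcal E^*$. This torsor has a global section if $H^1(M,S^3\mathcal E^*)=0$. This proves (b). ∎

## 5. Complements

**Special cases.** The cohomological hypothesis holds for symplectic structures on smooth manifolds, Stein manifolds and smooth affine varieties. For a single Poisson algebra $A$ with $E$ finitely generated projective and $\omega$ nonsingular, apply the theorem on $\operatorname{Spec}A$ and take global sections.

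If $A$ is a field of finite transcendence degree over $k$, then $E$ is finite-dimensional and $\omega$ is nondegenerate by (1). So every Poisson bracket on such a field can be quantized.

The product is linear over the elements $c$ with $H_c=0$. A family of brackets that satisfies the hypotheses is therefore quantized simultaneously.

**The $C_r$ are bidifferential in each chart.** Donin's statement does not require this, but it is customary for manifolds. Call a map $F:A\times A\to B$ *differential* if, modulo each $t^n$, it is a finite sum $\sum_\nu L_\nu(a,b)\,b_\nu$ with fixed $b_\nu\in B$ and bidifferential operators $L_\nu:A\times A\to A$.

This class is preserved by left multiplication by $a$ and by right multiplication by fixed elements. It is preserved by $\theta$, because $\theta f=t\sum_i e_i(f)\,y_{e^i}$ for $f\in A$. It is preserved by division by $t$ when that is possible, as one sees by expanding in a lifted basis of $D$.

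Modulo $t$, a differential map involves only finitely many weights. The argument at the start of §2 then gives a single product of factors $\theta-j$ that kills all its values modulo $t^n$. On these values, $\Pi_j$ is a fixed polynomial in $\theta$ modulo $t^n$. So $\Pi_j$ also preserves the class, and
$$F(a,b)=(\Pi_0a)(\Pi_0b)=\Pi_0(a\,\Pi_0b)$$
is differential.

Expanding in monomials, write $\bar F=C+\sum_i\bar F_id_i$, with $C$ bidifferential and $A$-valued, and with each $F_i$ differential and $B_1$-valued. Replace $F$ by
$$t^{-1}\Big(F-\Pi_0C-\sum_iF_i\ell_i\Big)$$
and repeat. By (3), the successive operators $C$ are the coefficients of $a*b$ in powers of $t$.

## References

[BK] R. Bezrukavnikov, D. Kaledin, *Fedosov quantization in algebraic context*, arXiv:math/0309290.

[CLM] C. Cren, J.-M. Lescure, O. Mohsen, *Symplectic algebroids, groupoid Toeplitz operators and deformation quantization*, arXiv:2604.10370.

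[D] J. Donin, *On the quantization of Poisson brackets*, Adv. Math. 127 (1997), 73–93. Numbering follows the arXiv version.

[DL] M. De Wilde, P. Lecomte, *Existence of star-products and of formal deformations of the Poisson Lie algebra of arbitrary symplectic manifolds*, Lett. Math. Phys. 7 (1983), 487–496.

[Fa] D. R. Farkas, *A ring-theorist's description of Fedosov quantization*, arXiv:math/0004071.

[Fe] B. Fedosov, *A simple geometrical construction of deformation quantization*, J. Differential Geom. 40 (1994), 213–238.

[GL] M. Grigoriev, S. Lyakhovich, *Fedosov deformation quantization as a BRST theory*, arXiv:hep-th/0003114.

[Gu] V. Guillemin, *Star products on compact pre-quantizable symplectic manifolds*, Lett. Math. Phys. 35 (1995), 85–89.

[Ha] K. Habermann, *The Dirac operator on symplectic spinors*, Ann. Global Anal. Geom. 13 (1995), 155–168.

[Ko] M. Kontsevich, *Deformation quantization of Poisson manifolds*, Lett. Math. Phys. 66 (2003), 157–216.

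[Lo] I. Losev, *On categories $\mathcal O$ for quantized symplectic resolutions*, arXiv:1502.00595.

[Me] R. Melrose, *Star products and local line bundles*, arXiv:0801.0153.

[NT] R. Nest, B. Tsygan, *Deformations of symplectic Lie algebroids, deformations of holomorphic symplectic structures, and index theorems*, arXiv:math/9906020.

[OMY] H. Omori, Y. Maeda, A. Yoshioka, *Weyl manifolds and deformation quantization*, Adv. Math. 85 (1991), 224–255.

[V] I. Vaisman, *Fedosov quantization on symplectic ringed spaces*, arXiv:math/0106070.
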